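# Jones Pairs and the HOMFLY Polynomial

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every Jones pair determines a link invariant, and that Jones pairs yield invariants which no four-weight spin model does. We also determine the specializations of the HOMFLY polynomial that come from four-weight spin models: apart from trivial ones, they are those of the Potts models.

## 1. Jones Pairs

Let $A$ and $B$ be complex $n\times n$ matrices. We define operators $g_1,g_2,\ldots$ on a sufficiently high tensor power of $\mathbb C^n$ as follows: $g_{2i-1}$ applies $A$ to the $i$-th factor, and $g_{2i}$ multiplies the basis vector $e_{x_1}\otimes e_{x_2}\otimes\cdots$ by $B_{x_i,x_{i+1}}$. Following Chan, Godsil and Munemasa [6], we call $(A,B)$ a *Jones pair* of order $n$ if these operators are invertible and satisfy the braid relations.

Let $D_j$ be the diagonal matrix formed from the $j$-th column of $B$. The braid relations hold if and only if
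$$AD_jA=D_jAD_j \tag{1.1}$$
for all $j$, and the same is true with $B^T$ in place of $B$ [6, Lemmas 2.1 and 4.3]. The *degree* of the pair is the number of distinct entries of $B$.

We write $\circ$ for the Schur product, $W^{(-)}$ for the entrywise inverse of $W$, and $J$ for the all-ones matrix. A matrix $W$ is *type II* if $WW^{(-)T}=nI$. A Jones pair is *invertible* if $A^{(-)}$ and $B^{-1}$ exist. In this case $A$ and $B$ are type II, and invertible Jones pairs are equivalent to the four-weight spin models of Bannai and Bannai [2]. (See [6, Theorems 7.1 and 9.1].)

Jones [13] obtained link invariants from spin models in two ways: from a partition function, and from the trace of the representation above. The first needs the type II condition and the second does not. Jones pairs were introduced to explore this difference [5, Section 1.3], but we know of no earlier example where anything is gained by dropping invertibility.

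Let $V_s$ denote the Jones polynomial evaluated at a root $t$ of $t+2+t^{-1}=s$. The Potts models give $V_s$ when $s$ is a positive integer. In this paper we prove the following.

* Every Jones pair gives a link invariant, with no further hypothesis (Section 2).
* For each $b$ and all sufficiently large $a$, there is a Jones pair with invariant $V_{a/b}$. If $a/b$ is not an integer, no four-weight spin model has this invariant (Section 4).
* An invertible Jones pair of degree two either has the invariant of a Potts model, or comes from a real Hadamard matrix of order $4^e$ and has a trivial invariant (Section 6).

The last result determines the parameters of the pairs of dimension two, which are the subject of the final section of [6].

## 2. Link Invariants

Throughout this section $(A,B)$ is a Jones pair. We can write (1.1) as $AD_jA^{-1}=D_j^{-1}AD_j$. Hence $A$ is similar to $D_j$, so it is diagonalizable and each column of $B$ is a list of its eigenvalues. The same holds for each row. Further, for any polynomial $\varphi$,
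$$A\,\varphi(D_j)\,A^{-1}=D_j^{-1}\varphi(A)\,D_j. \tag{2.1}$$

**2.1 Lemma.** *We have $\varphi(A)\circ(B^{(-)}B^T)=\operatorname{tr}(\varphi(A))\,I$. In particular, the diagonal of $\varphi(A)$ is constant.*

*Proof.* Sum (2.1) over $j$. Since each row of $B$ lists the eigenvalues of $A$, the left side gives $\operatorname{tr}(\varphi(A))I$. The $ab$-entry of the right side gives $\varphi(A)_{a,b}\sum_jB_{b,j}/B_{a,j}$. When $a=b$ this is $n\varphi(A)_{a,a}$. ∎

Let $\tau$ be the trace on our tensor power, normalized so that $\tau(I)=1$. Let $\mathcal A_r$ be the algebra generated by $g_1,\ldots,g_{r-1}$.

**2.2 Lemma.** *If $h\in\mathcal A_r$, then $\tau(h\varphi(g_r))=\tau(h)\operatorname{tr}(\varphi(A))/n$.*

*Proof.* If $r=2i-1$, then $h$ commutes with the diagonal matrices acting on the $i$-th factor. So only the diagonal of $\varphi(A)$ contributes to the trace, and Lemma 2.1 applies. If $r=2i$, then $h$ acts trivially on the $(i+1)$-th factor, and we use $\sum_y\varphi(B_{x,y})=\operatorname{tr}(\varphi(A))$. ∎

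Put $z=\operatorname{tr}(A)/n$ and $z'=\operatorname{tr}(A^{-1})/n$. The lemma shows that $\tau(hg_r)=z\tau(h)$ and $\tau(hg_r^{-1})=z'\tau(h)$. To get a link invariant we need these constants to be non-zero. The idea of the next proof, playing factorial against exponential growth, comes from Etingof and Penneys [7].

**2.3 Theorem.** *Neither $z$ nor $z'$ is zero.*

*Proof.* Since $(A^{-1},B^{(-)})$ is a Jones pair, it suffices to consider $z$. Assume $z=0$, and let $\rho_r$ be the rank of the bilinear form $\tau(xy)$ on $\mathcal A_r$.

For $1\le i\le r$ put $c_i=g_rg_{r-1}\cdots g_i$, and put $c_{r+1}=I$. The braid relations give $c_ig_l=g_{l-1}c_i$ when $i<l\le r$. Hence, if $i<j$,
$$c_ic_j^{-1}=g_{j-1}^{-1}\cdots g_{r-1}^{-1}\,c_i\in\mathcal A_r\,g_r\,\mathcal A_r,$$
and so $\tau(xc_ic_j^{-1}y)=0$ for all $x$ and $y$ in $\mathcal A_r$.

Therefore the matrix of the pairing between the elements $xc_i$ and the elements $c_j^{-1}y$ is block triangular. It has $r+1$ diagonal blocks, each of rank $\rho_r$. So $\rho_{r+1}\ge(r+1)\rho_r$, whence $\rho_r\ge r!$. But $\mathcal A_r$ acts on only $\lceil r/2\rceil$ factors, so $\rho_r\le n^{r+1}$. This is a contradiction when $r$ is large. ∎

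Choose $\theta$ with $\theta^2=z'/z$ and put $d=1/(\theta z)$. Suppose the link $L$ is the closure of a braid on $r$ strands with exponent sum $e$, and let $g$ be the image of this braid in $\mathcal A_r$. By Markov's theorem,
$$Z(L)=d^{\,r-1}\theta^{e}\,\tau(g)$$
depends only on $L$. We call $Z$ the *invariant* of the pair. (Changing the sign of $\theta$ only changes the sign of $Z$ on links with an even number of components.)

The invariant takes the value $1$ on the unknot and $d$ on the unlink with two components. We call $d^2=1/(zz')$ the *loop value*. If the pair is invertible then $A_{a,a}(A^{-1})_{a,a}=1/n$, so the loop value is $n$.

**2.4 Theorem.** *The loop value of a Jones pair is rational.*

*Proof.* Let $K$ be the span of the diagonals of the matrices $\varphi(D_j)$, for all $\varphi$ and $j$. It is spanned by $01$-vectors. Fix an index $a$. Comparing $aa$-entries in (2.1) and using Lemma 2.1, we find that
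$$\sum_bA_{a,b}\,f_b\,(A^{-1})_{b,a}=\frac1n\sum_bf_b \tag{2.2}$$
for all $f$ in $K$.

Let $f$ be the $a$-th row of $n^{-1}B^{(-)}B^T$. It lies in $K$, and $f_a=1$. By Lemma 2.1, $f_b=0$ whenever $b\ne a$ and $A_{a,b}\ne0$. These are rational linear conditions on an element of $K$, so they have a rational solution $f$. For this solution the left side of (2.2) is $zz'$ and the right side is rational. ∎

## 3. Degree Two

Suppose $(A,B)$ has degree two, and let $u$ and $v$ be the entries of $B$. Then
$$A=uE+v(I-E),\qquad B=uN+v(J-N),$$
where $E$ is an idempotent of rank $k$, and $N$ is a $01$-matrix with $k$ ones in each row and column. Let $P_j$ be the diagonal matrix formed from the $j$-th column of $N$, and put
$$\eta=k/n,\qquad s=2-u/v-v/u.$$
By Lemma 2.1, each diagonal entry of $E$ equals $\eta$.

If $F$ and $G$ are idempotents, then $vI+(u-v)F$ and $vI+(u-v)G$ satisfy the braid relation if and only if
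$$FGF-s^{-1}F=GFG-s^{-1}G. \tag{3.1}$$
We also have
$$zz'=1-s\eta(1-\eta). \tag{3.2}$$

The operators $g_i$ represent the Hecke algebra, and so $Z$ is a specialization of the HOMFLY polynomial. If $\eta=1/s$, then $Z=V_s$, with $t=-u/v$, and the loop value is $s$. (For these facts see Jones [12].)

Conversely, suppose the invariant of a Jones pair satisfies the HOMFLY skein relation. Closing braids on two strands, we see that the sequence $\operatorname{tr}(A^m)$ satisfies a linear recurrence of order two. So the degree is at most two.

Define $[0]=0$, $[1]=1$, $[2]=\sqrt s$ and $[i+1]=[2][i]-[i-1]$. The next lemma is the standard recursion for the symmetrizers in the Hecke algebra (see Wenzl [17]). We include the short proof.

**3.1 Lemma.** *Let $F_1,F_2,\ldots$ be idempotents such that consecutive terms satisfy (3.1) and all other pairs commute. Define*
$$R_i=\frac{[2][i]\,F_i-[i-1]\,I}{[i+1]},\qquad \Pi_1=I,\qquad \Pi_{i+1}=\Pi_iR_i\Pi_i.$$
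*If $[2],\ldots,[r]$ are non-zero, then $\Pi_r$ is an idempotent, and its image is the intersection of the images of $F_1,\ldots,F_{r-1}$.*

*Proof.* Since $R_i$ fixes each vector in the image of $F_i$, we see that $\Pi_r$ fixes each vector in the intersection. It remains to show that $F_i\Pi_r=\Pi_r$ when $i<r$.

We use induction, starting from $\Pi_2=F_1$. Given the result for $\Pi_r$, we need only prove that $F_r\Pi_{r+1}=\Pi_{r+1}$. Put $F=F_{r-1}$ and $G=F_r$. Since $\Pi_{r-1}$ commutes with $G$ and $\Pi_{r-1}\Pi_r=\Pi_r=F\Pi_r$, we have
$$\Pi_{r+1}=\Pi_{r-1}\,(R_{r-1}R_rF)\,\Pi_r.$$
Write $R_{r-1}=\alpha I+\beta F$ and $R_r=\alpha'I+\beta'G$. Then $\alpha+\beta=1$ and $\beta\beta'=-s\alpha'$, whence
$$R_{r-1}R_rF=\alpha\beta'\,GF+\beta\beta'(FGF-s^{-1}F).$$
By (3.1), this is fixed by left multiplication by $G$. ∎

Fix an index $j$. Let $F_1$ be $P_j$, acting on the first factor, and let $F_{i+1}=(g_i-vI)/(u-v)$. Lemma 3.1 applies to this sequence. The proof of Lemma 2.2 shows that $\tau(\Pi_iF_i)=\eta\,\tau(\Pi_i)$, and therefore
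$$\tau(\Pi_{i+1})=\frac{[2][i]\,\eta-[i-1]}{[i+1]}\,\tau(\Pi_i). \tag{3.3}$$
Since $\Pi_r$ is idempotent, $\tau(\Pi_r)\ge0$. If $r$ is odd, then $\Pi_r$ acts on only $(r-1)/2$ factors, and so $n^{(r-1)/2}\tau(\Pi_r)$ is an integer.

Our first application is Jones's argument restricting the index of a subfactor [11].

**3.2 Corollary.** *If $V_s$ is the invariant of a Jones pair, then $s$ is $1$, $2$, $3$ or a rational number at least $4$.*

*Proof.* The values of $Z$ on closed braids with two strands determine the numbers $\theta^m\operatorname{tr}(A^m)/n$. Comparing these with the values for $V_s$, we find that a scalar multiple of $A$ has eigenvalues $t$ and $-1$, with multiplicities $n/s$ and $n-n/s$. So $s$ is rational and $s\ge1$.

If $s>1$, name the entries of $B$ so that $\eta=1-1/s$. Then (3.3) gives $\tau(\Pi_r)=[r+1]/[2]^r$. If $s<4$, write $\sqrt s=2\cos\psi$ with $0<\psi<\pi/2$, so that $[i]=\sin(i\psi)/\sin\psi$. The first of the numbers $[2],[3],\ldots$ that is not positive must be zero. Hence $\pi/\psi$ is an integer and, as $s$ is rational, $s$ is $2$ or $3$. ∎

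## 4. Spectral Sets

We now construct Jones pairs with non-integral loop value. A *basis system* in $\mathbb C^r$ consists of vectors $y_1,\ldots,y_n$, not necessarily distinct, and an $n\times n$ $01$-matrix $N$. We require that, for each row and each column of $N$, the vectors indexed by its support form an orthonormal basis of $\mathbb C^r$. The *index* of the system is $n/r$.

**4.1 Lemma.** *If there is a basis system with index $s>1$, then there is a Jones pair with invariant $V_s$.*

*Proof.* Let $U$ be the $n\times r$ matrix with rows $y_a^*$, and let $P$ be the diagonal matrix formed from a row or column of $N$. The non-zero rows of $PU$ form a unitary matrix, and so
$$U^*PU=I,\qquad PUU^*P=P.$$
Each row of $N$ has $r$ ones, so summing the first equation over the columns of $N$ gives $U^*U=sI$. Hence $E=s^{-1}UU^*$ is an idempotent of rank $r$, and
$$EPE=s^{-1}E,\qquad PEP=s^{-1}P.$$
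Thus $E$ and $P$ satisfy (3.1). If $t+2+t^{-1}=s$, it follows that $A=tE-(I-E)$ and $B=tN-(J-N)$ form a Jones pair, with $\eta=1/s$. ∎

**4.2 Lemma.** *The set of indices of basis systems contains $1$ and is closed under multiplication and addition.*

*Proof.* An orthonormal basis of $\mathbb C^r$, with $N=J$, has index $1$. Given two systems, the tensor products of their vectors form a system with matrix $N_1\otimes N_2$, and its index is the product of the indices.

Taking products with systems of index $1$, we can move any two systems into the same space without changing their indices. Then their concatenation, with matrix $N_1\oplus N_2$, is a system whose index is the sum. ∎

A subset $S$ of a finite abelian group $G$ is *spectral* if there are $|S|$ characters of $G$ whose restrictions to $S$ are pairwise orthogonal.

**4.3 Lemma.** *If $S$ is a spectral subset of $G$, there is a basis system with index $|G|/|S|$.*

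*Proof.* Let $\chi_1,\ldots,\chi_r$ be the characters. For $a$ and $b$ in $G$, put
$$y_a=r^{-1/2}(\chi_1(a),\ldots,\chi_r(a))^T,$$
and let $N_{a,b}=1$ if and only if $a-b\in S$. The vectors $y_c$ with $c\in S$ form an orthonormal basis. Column $b$ of $N$ selects the vectors $y_{b+c}$, which are their images under a diagonal unitary matrix. Row $a$ selects the vectors $y_{a-c}$, which are the images of their complex conjugates under another. ∎

In his disproof of Fuglede's conjecture, Tao [16] noted that $|S|$ need not divide $|G|$. Let $H$ be an $h\times h$ matrix of $m$-th roots of unity with $HH^*=hI$. Each row of $H$ defines a character of $\mathbb Z_m^h$, by prescribing its values on the $h$ standard generators. So these generators form a spectral set, and we get a basis system with index $m^h/h$.

Tao used a matrix of this kind with $m=3$ and $h=6$. For us it yields a Jones pair of order $729$ with invariant $V_{243/2}$.

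**4.4 Theorem.** *Let $b$ be a positive integer. For all sufficiently large integers $a$, there is a Jones pair with invariant $V_{a/b}$. If $b$ does not divide $a$, no four-weight spin model has this invariant.*

*Proof.* The image in $\mathbb Q/\mathbb Z$ of the set of indices is closed under addition, and so it is a subgroup. It contains $(243/2)^e$, which has order $2^e$.

If $c$ is odd, there is a prime $p\equiv-1\pmod{4c}$, and by Paley [14] there is a real Hadamard matrix of order $h=p+1$. The order of $2^h/h$ in $\mathbb Q/\mathbb Z$ is divisible by $c$. Hence our subgroup is all of $\mathbb Q/\mathbb Z$.

So each of the $b$ classes $a/b+\mathbb Z$ contains an index. Since we may add $1$ to an index, the first claim follows from Lemma 4.1. For the second, recall that the loop value of an invertible pair is its order. ∎

These invariants are values of the Jones polynomial, so it is the models that are new. They are Potts models with a fractional number of states, given by finite matrices and the ordinary trace. (Avan et al. [1] have also used Hadamard matrices to represent the Temperley–Lieb algebra, but their representations are vertex models.)

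## 5. Symmetric Designs

From now on $(A,B)$ is an invertible Jones pair of degree two, with its entries named so that $k\le n/2$. The connection with designs, up to and including Lemma 5.1, is due to Guo and Huang [9] and to Bannai and Sawano [3]. We give proofs, as we need the exact formulas.

Suppose two distinct rows of $N$ have $\lambda$ ones in common. Since $B$ is type II,
$$n-2(k-\lambda)+(k-\lambda)(u/v+v/u)=0,$$
that is, $n=s(k-\lambda)$. The same holds for columns. So $N$ is the incidence matrix of a symmetric $(n,k,\lambda)$ design, and $s$ is a positive rational number. We refer to the rows as points and to the columns as blocks, and we put $w=\sqrt{k-\lambda}$.

If $k=1$, then $s=n$ and $\eta=1/s$, so $Z=V_n$. For the rest of this section we assume $k\ge2$.

By a result of Jaeger [10] (see [6, Section 8]), we can conjugate $A$ by a diagonal matrix to make it symmetric. This leaves us with a Jones pair having the same $B$ and the same invariant, so we assume $A$ is symmetric. Since $A$ is type II, if $a\ne b$ then
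$$1/n=A_{a,b}(A^{-1})_{a,b}=sE_{a,b}^2.$$
Hence
$$E=\eta I+(w/n)\,C, \tag{5.1}$$
where $C$ is symmetric, with zero diagonal and with entries $\pm1$ elsewhere.

**5.1 Lemma.** *The number of points common to three distinct blocks takes exactly two values, namely $\lambda-k/s\pm w/s$.*

*Proof.* Let $a$, $b$ and $c$ be distinct points, and suppose $x$ blocks contain all three. The $ab$-entry of (3.1), for $E$ and $P_j$, gives
$$\sum_hE_{a,h}N_{h,j}E_{h,b}=E_{a,b}(N_{a,j}N_{b,j}+s^{-1}).$$
Multiply by $N_{c,j}$ and sum over $j$. Since $NN^T=w^2I+\lambda J$ and $E^2=E$, we get
$$\lambda E_{a,b}+w^2E_{a,c}E_{c,b}=E_{a,b}(x+k/s).$$
Therefore
$$x=\lambda-k/s+(w/s)\,C_{a,b}C_{b,c}C_{c,a}.$$
Applying this to the pair $(A,B^T)$ gives the same formula for three blocks.

If $C_{a,b}C_{b,c}C_{c,a}$ took only one value $\epsilon$, we would have $C^2=(n-1)I+\epsilon(n-2)C$. As $\operatorname{tr}(C)=0$, the eigenvalue $\epsilon(n-1)$ would be simple, and so $k$ would be $1$ or $n-1$. Thus both signs occur. ∎

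**5.2 Lemma.** *The numbers $w$ and $2w/s$ are integers, and $s\ge4$.*

*Proof.* By the previous lemma $2w/s$ is an integer. So $w$ is rational, and hence an integer.

Put $\delta=(n-2k)/w$. From (5.1) and $E^2=E$ we get $C^2=(n-1)I+\delta C$, so $\delta$ is a non-negative integer. Since $k(n-k)=w^2(n-1)$,
$$(n/w)^2=ns=4n-4+\delta^2.$$
In particular $n/w$ is an integer. It divides $n$, and therefore it divides $4-\delta^2$.

If $s<4$, then $\delta\le1$, so $n/w\le4$ and $n\le5$. But there is no symmetric design with $n\le5$ and $2\le k\le n/2$. ∎

Write $\sqrt s=q+q^{-1}$ with $q\ge1$. We extend $[x]$ to real $x$ by $[x]=(q^x-q^{-x})/(q-q^{-1})$, with $[x]=x$ if $q=1$. Let $\nu>1$ be the real number such that $n=[\nu]^2$.

**5.3 Lemma.** *The number $s$ is an integer, $\nu$ is a power of two with $\nu\ge4$, and $k=[\nu][\nu-1]/[2]$.*

*Proof.* The loop value is $n$, so (3.2) gives $\eta(1-\eta)=(n-1)/(sn)$. The roots of this quadratic are $[\nu\pm1]/([2][\nu])$, and $\eta$ is the smaller. This gives the formula for $k$.

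Since $[i][\nu-1]-[i-1][\nu]=[\nu-i]$, equation (3.3) becomes
$$\tau(\Pi_r)=\frac{[\nu-1][\nu-2]\cdots[\nu-r+1]}{[2][3]\cdots[r]\;[\nu]^{\,r-1}}.$$
This is non-negative for all $r$, and so $\nu$ is an integer. Then $[\nu]^2$ is a monic polynomial in $s$ of positive degree, with integer coefficients. Hence $s$ is an algebraic integer and, being rational, it is an integer. It follows that $[i]$ is an integer when $i$ is odd, and $[i]/[2]$ is an integer when $i$ is even.

Suppose $\ell$ is an odd prime dividing $\nu$. Since $n^{(\ell-1)/2}\tau(\Pi_\ell)$ is an integer, $[\ell]$ divides
$$[\nu-1][\nu-2]\cdots[\nu-\ell+1] \tag{5.2}$$
in the ring $\mathbb Z[\sqrt s]$. The identities
$$[i+j]=[i+1][j]-[i][j-1],\qquad [j-1]^2-[j][j-2]=1$$
show that $[i+j]$ and $[j]$ generate the same ideal as $[i]$ and $[j]$. By Euclid's algorithm, $[i]$ is a unit modulo $[\ell]$ whenever $\ell$ does not divide $i$. So (5.2) is both zero and a unit modulo $[\ell]$, whence $[\ell]$ is a unit. This is impossible, because $[\ell]$ is a rational integer and $[\ell]\ge\ell$.

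Thus $\nu$ is a power of two. If $\nu=2$ then $k=1$, so $\nu\ge4$. ∎

These conditions do not force $s$ to be four. For example, $s=\nu=8$ gives the parameters $(332928,\,48756,\,7140)$, with integral triple intersection numbers $1020$ and $1071$.

## 6. Three Blocks

So far we have used only idempotents arranged in a path. However, the matrices $P_j$ commute with one another, so $E$ together with any three of them gives a representation of the Hecke algebra of type $D_4$. This supplies the missing condition.

**6.1 Lemma.** *Suppose $s\ge4$. Let $E$, $P_1$, $P_2$ and $P_3$ be idempotent matrices such that the $P_i$ commute and each pair $(E,P_i)$ satisfies (3.1). Let $\Pi$ be the idempotent $\Pi_4$ formed from the sequence $P_1,E,P_2$. Then each non-zero eigenvalue of $\Pi P_3\Pi$ is $1$, $1/(s-2)$ or $1/(s-1)$.*

*Proof.* Let $\mathcal H$ be the abstract algebra with these generators and relations. Replacing each generator $F$ by $(1+q^2)F-I$, we see that $\mathcal H$ is the Iwahori–Hecke algebra of the Weyl group $W$ of type $D_4$, with parameter $q^2$. Let $W'$ be the parabolic subgroup of type $A_3$ corresponding to $P_1$, $E$ and $P_2$.

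The algebra $\mathcal H$ has a basis $T_x$ indexed by $W$. If $x_0$ is the shortest element of $W'xW'$, then $T_x=T_{x_1}T_{x_0}T_{x_2}$ for some $x_1$ and $x_2$ in $W'$ [8, Sections 2.1 and 4.4].

If $F$ is $P_1$, $E$ or $P_2$, then $F\Pi=\Pi$ by Lemma 3.1. Also $\Pi F=\Pi$, since $\Pi$ is fixed by the anti-automorphism of $\mathcal H$ that fixes the generators. So the dimension of $\Pi\mathcal H\Pi$ is at most the number of double cosets of $W'$. Now $W$ acts transitively on the eight vectors $\pm e_i$, and we can identify $W'$ with the stabilizer of $e_1$, which has three orbits. Hence there are three double cosets.

Thus $\Pi P_3\Pi$, as an element of the algebra $\Pi\mathcal H\Pi$ with identity $\Pi$, has a minimal polynomial of degree at most three. It suffices to show that the three given numbers, which are distinct, are roots of it. We get the root $1$ by sending all generators to $1$.

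For the other two, choose unit vectors $y_0,y_1,y_2,y_3$ in $\mathbb R^4$ such that $\langle y_0,y_i\rangle=s^{-1/2}$ for $i=1,2,3$. We take $y_3$ orthogonal to $y_1$ and $y_2$, and we take $y_1$ and $y_2$ to be either orthogonal or equal. Let $E$ and $P_i$ act as the orthogonal projections onto $y_0^\perp$ and $y_i^\perp$. The relations hold, and $\Pi$ acts as the orthogonal projection onto $\{y_0,y_1,y_2\}^\perp$.

The vector $\Pi y_3$ is an eigenvector of $\Pi P_3\Pi$ with eigenvalue $1-\|\Pi y_3\|^2$. This is the squared length of the projection of $y_3$ onto the span of $y_0$, $y_1$ and $y_2$. In the two cases it equals
$$\frac{1/s}{1-2/s}=\frac1{s-2}\qquad\text{and}\qquad\frac{1/s}{1-1/s}=\frac1{s-1}.\qquad∎$$

We can now complete the classification.

**6.2 Theorem.** *Let $(A,B)$ be an invertible Jones pair of order $n$ and degree two. Then one of the following holds.*

*(a) One of the entries of $B$ occurs exactly once in each row and column, and $Z=V_n$.*

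*(b) We have $n=4^e$ with $e\ge2$, the matrix $B$ is a scalar multiple of a real Hadamard matrix, and $Z$ takes the value $(\pm2^e)^{c-1}$ on every link with $c$ components.*

*Proof.* If $k=1$ then (a) holds, so we assume $k\ge2$ and use the notation of Section 5. We have $w=[\nu]/[2]$. Put
$$w'=[\nu-2]/[2],\qquad w''=[\nu-4]/[2].$$
By Lemma 5.3 these are integers. They satisfy
$$w+w''=(s-2)w',\qquad w'^2-ww''=1, \tag{6.1}$$
and we also have $\lambda=k-w^2=ww'$ and $s\eta-1=w'/w$.

Let $a$, $b$ and $c$ be distinct blocks, with $x$ points in common. Apply Lemma 3.1 to the sequence $P_a,E,P_b$. This gives
$$\Pi_3=\frac{P_a(sE-I)P_a}{s-1},\qquad \Pi=\Pi_4=\Pi_3\,\frac{(s-1)P_b-I}{s-2}\,\Pi_3.$$
By (5.1), the diagonal entries of $\Pi_3$ indexed by points of $a$ all equal $w'/((s-1)w)$. Since $(s-1)\lambda-k=ww''$, we find that
$$\operatorname{tr}(\Pi)=\frac{w'}{(s-1)w}\cdot\frac{(s-1)\lambda-k}{s-2}=\frac{w'w''}{(s-1)(s-2)}.$$

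The matrix $\Pi$ is symmetric and $P_a\Pi=P_b\Pi=\Pi$, so its diagonal is supported on the $\lambda$ points of $a\cap b$. For such a point $p$,
$$(s-2)\,\Pi_{p,p}=(s-1)\sum_{h\in a\cap b}(\Pi_3)_{p,h}^2-(\Pi_3)_{p,p}.$$
By (5.1), the off-diagonal entries of $\Pi_3$ within $a$ all have the same square. So $\Pi_{p,p}$ does not depend on $p$, and consequently
$$\operatorname{tr}(\Pi P_c\Pi)=\frac x\lambda\operatorname{tr}(\Pi)=\frac{w''x}{(s-1)(s-2)\,w}.$$
By Lemma 6.1, it follows that $w''x/w$ is an integer.

This holds for both values of $x$ in Lemma 5.1, and they differ by $2w/s$. Hence $s$ divides $2w''$. By Lemma 5.2 it also divides $2w$. The first equation in (6.1) now shows that $s$ divides $4w'$, and then the second shows that $s$ divides $4$. Therefore $s=4$.

It follows that $u=-v$ and $q=1$, so $n=\nu^2$ is a power of four. As $B$ is type II, $u^{-1}B$ is a Hadamard matrix. Finally $g_i^2=u^2I$ and $\theta^2=u^{-2}$, so changing a crossing does not change $Z$. Thus $Z(L)=d^{\,c-1}$, where $d^2=n$. ∎

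Case (a) occurs for all $n\ge2$, by the Potts models. Case (b) occurs for all $e\ge2$, by the tensor powers of the Potts model of order four.

The *dimension* of a pair, as defined in [6, Section 12], is an upper bound on its degree. Using the remarks at the start of Section 3, we have the following.

**6.3 Corollary.** *If the invariant of a four-weight spin model is a specialization of the HOMFLY polynomial, then it is $V_n$ for a positive integer $n$, or it depends only on the number of components. The symmetric design of an invertible Jones pair of dimension two is, up to complementation, either trivial or has parameters*
$$(4^e,\ 2^{2e-1}-2^{e-1},\ 2^{2e-2}-2^{e-1}).\qquad∎$$

Part of this was anticipated by Sawano [15], who announced in 1999 that the design is a regular Hadamard design on $16r^2$ points. That conclusion does not appear in the account of this case in [6], and as far as we know it was not established in the later work [3, 4].

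We leave two questions open. Corollary 3.2 and Theorem 4.4 determine the positive values $s$ for which $V_s$ comes from a Jones pair, with finitely many undecided cases for each denominator. We do not know whether every rational number greater than four occurs.

Secondly, the proof of Theorem 6.2 rests on integrality, and Theorem 4.4 shows that this can fail without invertibility. We do not know whether a non-invertible Jones pair can give a non-trivial specialization of the HOMFLY polynomial other than $V_s$.
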